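\documentclass[11pt,letterpaper]{amsart}

\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sX}{\mathbb X}
\newcommand{\gG}{\mathscr G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ginj}{\mathcal G_{\sA}^{\mathrm{Inj}}}
\newcommand{\tu}[1]{\mathbf{#1}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\scope}{S}
\DeclareMathOperator{\Csp}{CSP}

\begin{document}

\title[Strict width and finite duality: a short proof]{A short proof of implicational simplicity for CSPs of bounded strict width over structures of finite duality}
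\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagy and Pinsker showed that a first-order expansion of a $k$-neoliberal structure of finite duality, $k\geq 3$, is \emph{implicationally simple} on injective instances whenever it has bounded strict width. We give a short proof of their theorem. A cycle of implications defines a digraph on $k$-tuples together with a set of vertices that no arc leaves. Finite duality produces loops, in a power of this digraph, both inside and outside that set, and a near-unanimity polymorphism joins these loops by a walk. The same lemmas give a direct proof of the resulting bound on the \emph{relational width}. After a change to one lemma, the proof also yields the later extension of the theorem to quasi J\'onsson operations and to $k=2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local consistency and strict width}
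The \emph{Constraint Satisfaction Problem} $\Csp(\sA)$ of a relational structure $\sA$, its \emph{template}, asks whether a given conjunction of atomic formulas can be satisfied in $\sA$. A basic method for such problems is to enforce consistency on small sets of variables. The \emph{relational width} of $\sA$ measures how much consistency is needed to guarantee a solution. \emph{Bounded strict width}, which goes back to Feder and Vardi~\cite{FV}, is the stronger property that after enforcing a fixed amount of consistency, every partial solution extends to a full one. For finite templates it amounts to having a near-unanimity polymorphism~\cite{FV}. For $\omega$-categorical templates, Bodirsky and Dalmau~\cite{BD} proved that it amounts to having polymorphisms of a fixed arity which satisfy the near-unanimity identities on arbitrary finite sets.

\subsection{Strict width over ground structures of finite duality}
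The templates in the Bodirsky-Pinsker dichotomy conjecture are those first-order definable in a finitely bounded homogeneous ground structure $\sB$; see~\cite{Book}. The amount of consistency supplied by a near-unanimity polymorphism grows with its arity. Wrona~\cite{WronaSTACS,WronaLICS} discovered that over certain binary ground structures, the amount needed to decide satisfiability nevertheless depends on $\sB$ alone. Nagy and Pinsker~\cite{NP} obtained such a result for ground structures of higher arity, such as the random $k$-uniform hypergraph. Their main theorem says that the template cannot express a cycle of non-trivial implications between $k$-ary relations. All notions are defined in Sections~\ref{sec:prelim} and~\ref{sec:impl}.

\begin{theorem}[{\cite[Theorem~1.1]{NP}}]\label{thm:main}
Let $\sB$ be a $k$-neoliberal structure with finite duality, where $k\geq 3$. Every first-order expansion $\sA$ of $\sB$ of bounded strict width is implicationally simple on injective instances.
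\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{NP}}]\label{cor:main}
Every $\sA$ as in Theorem~\ref{thm:main} has relational width $(k,\max(k+1,b_{\sB}))$.
\end{corollary}

We give a new proof of both statements. Apart from the characterization of strict width just mentioned, the only outside result it uses is Ramsey's theorem. The proof of Theorem~\ref{thm:main} takes up Sections~\ref{sec:duality}--\ref{sec:proof} and rests on three short lemmas.
\begin{itemize}
\item By finite duality, $\sB$ has no algebraicity (Lemma~\ref{lem:alg}).
\item By finite duality, every infinite walk in an invariant digraph on injective tuples meets a closed walk (Lemma~\ref{lem:cycle}).
\item By near-unanimity, in a digraph that is primitively positively definable with parameters, any two loops are joined by a walk, unless the definition forces all arcs to be loops (Lemma~\ref{lem:walk}).
\end{itemize}

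\subsection{Related work}
Implications, and the derivation of a width bound from the absence of cycles among them, come from~\cite{WronaLICS,NP}. Wrona~\cite{WronaJ} and Nagy, Pinsker, and Wrona~\cite{NPW} later used this strategy under weaker identities. In particular, \cite{NPW} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main} for $k\geq 2$ and quasi J\'onsson operations. We return to this in Section~\ref{sec:jonsson}.

The proof in~\cite{NP} keeps every composition of implications injective. To this end it first excludes two kinds of implications into the equality relation. It then follows the shared variables and the strongly connected components of iterated compositions in order to build a \emph{complete} implication. This is turned into a \emph{critical} one, which is excluded by a further induction. We need none of these steps: we compose implications as plain binary relations on tuples, and Lemmas~\ref{lem:cycle} and~\ref{lem:walk} apply whatever the result looks like. For the corollary, we also do without the results on binary injective polymorphisms which~\cite{NP} imports.

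Several ingredients have precedents. Using finite duality to close a long chain of constraints into a cycle is an idea of~\cite[Section~3.7]{NP}; we apply it to a sequence made uniform by Ramsey's theorem, as is customary in the study of order properties~\cite{Shelah}. The computation in Lemma~\ref{lem:walk} is the classical one that derives J\'onsson terms from a near-unanimity term (see~\cite{Mitschke,KKMM}), and it also drives the inductions in~\cite[Section~3.3]{NP}. Lemma~\ref{lem:alg} uses the familiar fact that long paths of equalities obstruct finite duality (cf.~\cite{LT,DW}). Lemma~\ref{lem:inj} is a variant of the last corollary of~\cite[Section~3.3]{NP}, and the final two steps in the proof of Corollary~\ref{cor:main} follow~\cite[Section~3.1]{NP}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and groups}
We write $[n]=\{1,\dots,n\}$, and $\scope(\tu t)$ for the set of entries of a tuple $\tu t$. The set of \emph{injective} $n$-tuples over $B$, those without repeated entries, is $I_n^B$. For a set $K$ of maps $U\to B$ and a tuple $\tu u$ over $U$, let $\proj_{\tu u}(K)=\{g(\tu u)\mid g\in K\}$. We regard a binary relation $R$ as a digraph and write $R^r$ for its $r$-fold composition. Walks are directed, and closed walks have positive length.

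A formula is \emph{primitive positive} (pp) if it uses only atomic formulas, conjunction, and existential quantification. The set of assignments satisfying $\phi$ in $\sA$ is $\phi^{\sA}$. A \emph{first-order expansion} of $\sB$ arises by adding first-order definable relations to $\sB$.

\begin{definition}
Let $k\geq 2$. A permutation group $\gG$ on $B$ is \emph{$k$-neoliberal} if it is
\begin{itemize}
\item \emph{oligomorphic}: for each $n$, it has finitely many orbits on $B^n$;
\item \emph{$(k-1)$-transitive}: $I_{k-1}^B$ is a single orbit;
\item \emph{$k$-homogeneous}: the orbit of a tuple of length at least $k$ is determined by the orbits of its subtuples of length $k$;
\item \emph{without $k$-algebraicity}: the pointwise stabilizer of $k-1$ elements fixes no further element.
\end{itemize}
The structure $\sB$ on $B$ whose relations are the orbits of $k$-tuples of such a group is then also called \emph{$k$-neoliberal}.
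\end{definition}

Orbits and invariance always refer to $\gG$. We assume $|B|\geq k$, so that injective $k$-tuples exist. Let $\sA$ be a first-order expansion of $\sB$. All relations pp-definable in $\sA$ are invariant, so there are finitely many of each arity, and $\sA$ is $\omega$-categorical. Every orbit is pp-definable in $\sA$, by $k$-homogeneity. If $k\geq 3$, then $\gG$ is $2$-transitive, so the relation $\neq$ is an orbit.

\begin{definition}\label{def:fd}
The structure $\sB$ is \emph{finitely bounded} if for some $b$, a finite structure embeds into $\sB$ as soon as all its substructures of size at most $b$ do. The least such $b$ is $b_{\sB}$. We say that $\sB$ has \emph{finite duality} if it is finitely bounded and there is $b\geq 1$ with the following property.
\begin{itemize}
\item[(FD)] A finite structure in which only the symbols for injective orbits have non-empty interpretations maps homomorphically to $\sB$ as soon as all its substructures of size at most $b$ do.
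\end{itemize}
\end{definition}

In~\cite{NP}, finite duality is phrased as having a finite set of forbidden substructures that is closed under homomorphic images. This implies (FD), with $b$ the largest size of a forbidden structure: a forbidden structure then has no homomorphism to $\sB$, so a structure whose small substructures all map to $\sB$ contains none, and hence embeds into $\sB$. Thus our hypothesis is at most as strong as that of~\cite{NP}, whose proof also uses finite duality through (FD). A finite set of homomorphism obstructions, as assumed in~\cite{NPW}, clearly gives (FD) too.

\subsection{Instances and width}
An \emph{instance} $\cI$ over $\sA$ consists of a finite set $\cV$ of variables and finitely many \emph{constraints}. A constraint is a set $K\subseteq B^U$ which is pp-definable in $\sA$, and $U\subseteq\cV$ is its \emph{scope}. A \emph{solution} is a map $\cV\to B$ whose restriction to the scope of each constraint lies in that constraint. The instance is \emph{non-trivial} if no constraint is empty.

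\begin{definition}
Let $k\leq\ell$. An instance $\cI$ is \emph{$(k,\ell)$-minimal} if any at most $\ell$ variables lie in a common scope, and for each tuple $\tu v$ of variables of length at most $k$, all constraints whose scope contains $\scope(\tu v)$ have the same projection onto $\tu v$. This projection is denoted by $\proj_{\tu v}(\cI)$. The template $\sA$ has \emph{relational width $(k,\ell)$} if every non-trivial $(k,\ell)$-minimal instance has a solution.
\end{definition}

The template has \emph{bounded strict width} if there are $j<\ell$ such that in every $(j,\ell)$-minimal instance, each partial assignment that is compatible with every single constraint extends to a solution.

\subsection{Polymorphisms}
A \emph{polymorphism} of $\sA$ is a homomorphism from a finite power of $\sA$ to $\sA$. Polymorphisms, applied componentwise, preserve all pp-definable relations. An operation $f$ is a \emph{near-unanimity operation on} a set $F$ if $f(a,\dots,a,b,a,\dots,a)=a$ for all $a,b\in F$ and every position of $b$. We use strict width only through the following result.

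\begin{theorem}[\cite{BD}]\label{thm:BD}
If an $\omega$-categorical template $\sA$ has bounded strict width, then there is $m\geq 3$ such that for every finite subset $F$ of its domain, some $m$-ary polymorphism of $\sA$ is a near-unanimity operation on $F$.
\end{theorem}

\section{Proof of the main result}

From now on, $k$, $\sB$, and $\sA$ are as in Theorem~\ref{thm:main}, and pp-definability refers to $\sA$.

\subsection{Implications}\label{sec:impl}
We recall the notions of~\cite{NP} in the injective case, the only one that Theorem~\ref{thm:main} concerns.

\begin{definition}
Let $\tu u,\tu v$ be injective $k$-tuples of variables with $\scope(\tu u)\neq\scope(\tu v)$, and let $C,D\subseteq B^k$ be non-empty and pp-definable. A pp-formula $\phi$ with free variables $\scope(\tu u)\cup\scope(\tu v)$ is an \emph{injective $(C,\tu u,D,\tu v)$-implication} if all members of $\phi^{\sA}$ are injective and
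\[
C\subsetneq\proj_{\tu u}(\phi^{\sA}),\qquad D\subsetneq\proj_{\tu v}(\phi^{\sA}),\qquad D=\{g(\tu v)\mid g\in\phi^{\sA},\ g(\tu u)\in C\}.
\]
The vertices of the \emph{injective implication graph} $\Ginj$ are the pairs $(E,C)$ of pp-definable $k$-ary relations with $\emptyset\neq C\subsetneq E$ and $C\subseteq I_k^B$. Each implication $\phi$ as above contributes an arc from $(\proj_{\tu u}(\phi^{\sA}),C)$ to $(\proj_{\tu v}(\phi^{\sA}),D)$. We call $\sA$ \emph{implicationally simple on injective instances} if $\Ginj$ has no closed walk.
\end{definition}

In~\cite{NP}, loops are deleted from $\Ginj$. We keep them, which can only strengthen the theorem.

\subsection{Consequences of finite duality}\label{sec:duality}
An \emph{orbit condition} is a formula $O(\tu x)$, where $\tu x$ is a tuple of distinct variables and $O$ is an orbit of injective tuples, of any length. We first restate (FD) in these terms.

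\begin{observation}\label{obs:n}
There is $n\geq 1$ such that a finite set of orbit conditions is satisfiable whenever each of its subsets of size at most $n$ is.
\end{observation}

\begin{proof}
A condition on fewer than $k$ variables can be padded to one on $k$ variables, using fresh variables. By $k$-homogeneity, a condition on at least $k$ variables is a conjunction of atomic formulas of $\sB$ that name injective orbits. A set of conditions thus becomes a structure as in (FD), whose homomorphisms to $\sB$ give its solutions. If $\sB$ has $t$ relations, then a substructure of size at most $b$ contains at most $n:=tb^k$ atomic facts, and these stem from at most $n$ conditions. Now apply (FD).
\end{proof}

We fix this number $n$.

\begin{lemma}\label{lem:alg}
For every finite $F\subseteq B$ and every $c\in B\setminus F$, some $\alpha\in\gG$ fixes $F$ pointwise and moves $c$.
\end{lemma}

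\begin{proof}
Let $\tu a$ enumerate $F$, let $O$ be the orbit of $(\tu a,c)$, and let $P$ be any orbit of injective pairs. Consider the orbit conditions
\[
P(x_0,x_n),\qquad O(\tu z^i,x_{i-1}),\quad O(\tu z^i,x_i)\qquad(i\in[n]).
\]
Any $n$ of them are satisfiable. Indeed, if $P(x_0,x_n)$ is not among them, send all $\tu z^i$ to $\tu a$ and all $x_i$ to $c$. Otherwise, both conditions with some index $j$ are missing. Take $(p,q)\in P$, send $x_0,\dots,x_{j-1}$ to $p$ and $x_j,\dots,x_n$ to $q$, and use the transitivity of $\gG$ to find values for the $\tu z^i$ with $i\neq j$.

Hence the whole system has a solution, and in it $x_{i-1}\neq x_i$ for some $i$. So $O$ contains two tuples which differ exactly in the last entry. Moving one of them to $(\tu a,c)$, we obtain $c'\neq c$ with $(\tu a,c')\in O$.
\end{proof}

In particular, the absence of $k$-algebraicity follows from the other hypotheses.

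\begin{lemma}\label{lem:cycle}
Let $R$ be an invariant digraph on $I_k^B$. Every infinite walk $\tu t^0,\tu t^1,\dots$ in $R$ has a vertex which lies on a closed walk in $R$.
\end{lemma}

\begin{proof}
By oligomorphicity and Ramsey's theorem, the walk has an infinite subsequence $\tu s^0,\tu s^1,\dots$ such that all pairs $(\tu s^i,\tu s^j)$ with $i<j$ lie in one orbit $Q$. By invariance, $Q\subseteq R^r$ for some $r\geq1$. If $s^0_p=s^1_q$, then also $s^0_p=s^2_q$ and $s^1_p=s^2_q$; hence $s^1_p=s^1_q$, and $p=q$. Thus all the $\tu s^i$ agree on a certain set of positions, and there are no other coincidences among their entries.

Take $k$-tuples of variables $\tu x^i$, for $i\in\mathbb Z_{n+1}$, which agree on these positions and have no other coincidences. After deleting repeated variables, each of the $n+1$ formulas
\[
Q(\tu x^i,\tu x^{i+1})\qquad(i\in\mathbb Z_{n+1})
\]
is an orbit condition. If we omit the one with index $i$, then the others are satisfied by sending $\tu x^{i+1},\dots,\tu x^{i+n+1}$ to $\tu s^0,\dots,\tu s^n$. By Observation~\ref{obs:n}, all of them can be satisfied together. This gives a closed walk in $Q$, and hence one in $R$, through a tuple in the orbit of $\tu s^0$. An element of $\gG$ moves it to a closed walk through $\tu s^0$.
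\end{proof}

\subsection{Walks from near-unanimity operations}\label{sec:nu}
For $T\subseteq B^{r+2}$ and $\tu a\in B^r$, let $T_{\tu a}$ be the digraph $\{(x,y)\mid(\tu a,x,y)\in T\}$.

\begin{lemma}\label{lem:walk}
Let $T\subseteq B^{r+2}$ be pp-definable, and suppose that it contains a tuple whose last two entries differ. If $T_{\tu a}$ has loops at distinct elements $c$ and $d$, then it contains a walk from $c$ to $d$.
\end{lemma}

\begin{proof}
By $2$-transitivity, $(\tu b,c,d)\in T$ for some $\tu b$. By Theorem~\ref{thm:BD}, some polymorphism $f$, say of arity $m$, is a near-unanimity operation on $\scope(\tu a)\cup\scope(\tu b)\cup\{c,d\}$. Put $e_i=f(d,\dots,d,c,\dots,c)$, where $d$ occurs $i$ times, so that $e_0=c$ and $e_m=d$. For every $i\in[m]$,
\[
(\tu a,e_{i-1},e_i)=f\bigl(\underbrace{(\tu a,d,d),\dots,(\tu a,d,d)}_{i-1},\ (\tu b,c,d),\ \underbrace{(\tu a,c,c),\dots,(\tu a,c,c)}_{m-i}\bigr)\in T.\qedhere
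\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Suppose that $(E_0,C_0),\dots,(E_q,C_q)=(E_0,C_0)$ is a closed walk in $\Ginj$. For $i\in[q]$, let its $i$-th arc come from an injective $(C_{i-1},\tu u^i,C_i,\tu v^i)$-implication $\phi_i$, and put
\[
R_i=\{(g(\tu u^i),g(\tu v^i))\mid g\in\phi_i^{\sA}\}.
\]
The two projections of $R_i$ are $E_{i-1}$ and $E_i$, and $R_i$ leads from $C_{i-1}$ only into $C_i$. Let $R$ be the composition of $R_1,\dots,R_q$, in this order. Then $R$ is a pp-definable digraph on $E_0\subseteq I_k^B$ in which every vertex has an incoming and an outgoing arc, and no arc of $R$ leaves $C_0$.

There is therefore an infinite forward walk inside $C_0$, and an infinite backward walk inside $E_0\setminus C_0$. Lemma~\ref{lem:cycle}, applied to $R$ and to its reverse, yields $\tu c\in C_0$ and $\tu d\in E_0\setminus C_0$ which lie on closed walks. Choose $N\geq1$ such that $R^N$ has loops at both $\tu c$ and $\tu d$.

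Some entry of $\tu u^1$ does not occur in $\tu v^1$; to ease notation, say it is the last one. Write $\tu c=(\tu a,c)$. By $(k-1)$-transitivity, we may move $\tu d$ within its orbit so that $\tu d=(\tu a,d)$; note that $d\neq c$. The relation
\[
T=\{(\tu z,x,y)\mid((\tu z,x),(\tu z,y))\in R^N\}
\]
is pp-definable, and $T_{\tu a}$ has loops at $c$ and $d$.

We claim that $T_{\tu a}$ also has an arc which is not a loop. The loop of $R^N$ at $\tu c$ is witnessed by a sequence of steps beginning with some $(\tu c,\tu t)\in R_1$, and $c\notin\scope(\tu t)$ because $\phi_1$ is injective. By Lemma~\ref{lem:alg}, some $\alpha\in\gG$ fixes $\tu a$ and $\tu t$ but moves $c$. Then $((\tu a,\alpha(c)),\tu t)\in R_1$. Continuing from $\tu t$ as before, we get $(\alpha(c),c)\in T_{\tu a}$, as claimed.

By Lemma~\ref{lem:walk}, $T_{\tu a}$ contains a walk from $c$ to $d$. Hence $R$ contains a walk from $\tu c\in C_0$ to $\tu d\notin C_0$, a contradiction.
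\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}\label{sec:width}
Lemmas~\ref{lem:alg} and~\ref{lem:walk} also provide the reduction to injective instances.

\begin{lemma}\label{lem:inj}
Let $K\subseteq B^U$ be pp-definable, and suppose that any two distinct variables of $U$ receive different values under some member of $K$. If $g\in K$ is injective on $W\subseteq U$, then some injective member of $K$ agrees with $g$ on $W$.
\end{lemma}

\begin{proof}
Among the members of $K$ that agree with $g$ on $W$, let $h$ have an image of maximal size. Suppose that $h$ takes a value $c$ more than once. Pick distinct $x,y\in h^{-1}(c)$, taking for $x$ the element of $W\cap h^{-1}(c)$ if there is one. Let $\tu z$ enumerate $U\setminus h^{-1}(c)$, let $r$ be its length, and put $\tu a=h(\tu z)$. Since $\neq$ is pp-definable, so is
\[
T=\{(h'(\tu z),\tu b,h'(x),h'(y))\mid h'\in K,\ \tu b\in B^r,\ h'(y)\notin\scope(\tu b)\}.
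\]
By the assumption on $K$, it contains a tuple whose last two entries differ. By Lemma~\ref{lem:alg}, some $\alpha\in\gG$ fixes $\tu a$ and moves $c$. The maps $h$ and $\alpha\circ h$ show that $T_{(\tu a,\tu a)}$ has loops at $c$ and at $\alpha(c)$. By Lemma~\ref{lem:walk}, it therefore has an arc $(c,e)$ with $e\neq c$. A map $h'\in K$ witnessing this arc agrees with $h$ on $\tu z$ and $x$, and hence on $W$. Its image contains the image $\scope(\tu a)\cup\{c\}$ of $h$ as well as the new value $e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\ell=\max(k+1,b_{\sB})$, and let $\cI$ be a non-trivial $(k,\ell)$-minimal instance. We modify $\cI$ in steps which keep it non-trivial and $(k,\ell)$-minimal, and such that a solution of the new instance gives one of the old.

First, write $x\sim y$ if $\proj_{(x,y)}(\cI)$ contains only constant pairs. Any $k+1$ variables lie in a common scope. Hence $\sim$ is an equivalence relation, and replacing an entry of a tuple of length at most $k$ by an equivalent variable does not change the projection of $\cI$ onto that tuple. We may thus identify equivalent variables, after which every constraint satisfies the hypothesis of Lemma~\ref{lem:inj}. Now delete the non-injective maps from all constraints. By that lemma, the constraints stay non-empty, and each projection onto a tuple of distinct variables is replaced by its injective part. So minimality is preserved. By $(k-1)$-transitivity, every projection onto a tuple involving fewer than $k$ variables is now a single orbit.

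Next, suppose that the projection onto some injective $k$-tuple is not a single orbit. Since orbits are pp-definable, $\Ginj$ then has vertices of the form $(\proj_{\tu v}(\cI),C)$ with $\tu v$ injective. There are finitely many, so by Theorem~\ref{thm:main} we can choose one with no arc to a vertex of this form. Replace each constraint $K$ whose scope contains $\scope(\tu v)$ by the non-empty constraint $K'=\{g\in K\mid g(\tu v)\in C\}$. Projections onto permutations of $\tu v$ change in the same way in all constraints. No other projection onto an injective $k$-tuple $\tu w$ changes. Indeed, if $D=\proj_{\tu w}(K')$ were a proper subset of $\proj_{\tu w}(K)$, then the restriction of $K$ to $\scope(\tu v)\cup\scope(\tu w)$ would be defined by an injective $(C,\tu v,D,\tu w)$-implication, giving an arc to $(\proj_{\tu w}(\cI),D)$. So minimality is preserved again. By oligomorphicity, after finitely many such steps $\proj_{\tu v}(\cI)$ is a single orbit for every $\tu v\in\cV^k$.

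Finally, let $\sX$ be the structure on $\cV$ in which each $\tu v\in\cV^k$ satisfies exactly the symbol for the orbit $\proj_{\tu v}(\cI)$. Any member of a constraint embeds the substructure of $\sX$ on its scope into $\sB$. Since $\ell\geq b_{\sB}$, there is an embedding $h$ of $\sX$ into $\sB$. By $k$-homogeneity, the restriction of $h$ to the scope of a constraint lies in the same orbit as the members of that constraint, and so belongs to it. Thus $h$ is a solution.
\end{proof}

\subsection{Quasi J\'onsson operations}\label{sec:jonsson}
A \emph{chain of quasi J\'onsson operations} is a sequence $J_1,\dots,J_{2p+1}$ of ternary operations which satisfy $J_j(x,y,x)=J_j(x,x,x)$ for all $j$ and, for all $i\in[p]$,
\begin{align*}
J_1(x,x,y)&=J_1(x,x,x), & J_{2i-1}(x,y,y)&=J_{2i}(x,y,y),\\
J_{2p+1}(x,y,y)&=J_{2p+1}(y,y,y), & J_{2i}(x,x,y)&=J_{2i+1}(x,x,y).
\end{align*}
In Sections~\ref{sec:duality}--\ref{sec:proof}, strict width and the assumption $k\geq3$ were used only to prove Lemma~\ref{lem:walk}. The next statement therefore recovers the theorem of~\cite{NPW} on implicational simplicity for all $k\geq 2$. Together with Section~\ref{sec:width}, it also recovers their width bound for $k\geq3$.

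\begin{proposition}
Lemma~\ref{lem:walk} holds for every $k\geq2$ if, instead of having bounded strict width, $\sA$ has a chain of quasi J\'onsson polymorphisms.
\end{proposition}

\begin{proof}
The projection of $T$ onto its last two entries contains an orbit $Q$ of injective pairs. Let $P$ be the orbit of $(c,d)$. Any $n$ of the conditions $Q(x_0,x_1),\dots,Q(x_{n-1},x_n),P(x_0,x_n)$ form a path, and so are satisfiable by transitivity. By Observation~\ref{obs:n} and invariance, $Q$ contains a walk from $c$ to $d$. By symmetry, it contains one from $d$ to $c$.

The map $x\mapsto J_j(x,x,x)$ does not depend on $j$, and it preserves all orbits, since these are pp-definable. Composing all $J_j$ with one element of $\gG$, we may assume that this map fixes $\tu a$, $c$, and $d$. For $(e,e')\in Q$, pick $\tu b$ with $(\tu b,e,e')\in T$. Applying $J_j$ to $(\tu a,c,c)$, $(\tu b,e,e')$, $(\tu a,d,d)$ shows that $(J_j(c,e,d),J_j(c,e',d))\in T_{\tu a}$. Hence $T_{\tu a}$ contains walks from $J_j(c,c,d)$ to $J_j(c,d,d)$ and back. By the identities, these join up to a walk from $J_1(c,c,d)=c$ to $J_{2p+1}(c,d,d)=d$.
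\end{proof}

\end{document}
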